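\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}

\title[Potentials of minimal surfaces in space forms]
{Minimal surfaces in space forms via normalized potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Willmore surface in $S^{n+2}$ is minimal in a space form exactly when its
conformal Gauss map contains a non-zero constant vector. Peng Wang determined
the normalized potentials of the strongly conformally harmonic maps with this
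property. For a lightlike vector, his proof rests on an explicit Iwasawa
decomposition. We prove the whole theorem by showing that a harmonic map
contains a real vector of its base plane if and only if its normalized
potential annihilates that vector. Each implication is one comparison of
Fourier coefficients, and the causal type of the vector plays no role. We also
recover the accompanying bounds on the uniton number and on the rank.
\end{abstract}

\maketitle

\section{Introduction}

The loop group method encodes a Willmore surface by a meromorphic $1$-form, the
normalized potential of its conformal Gauss map \cite{DPW,DoWa}. In \cite{Wang},
Wang showed how to read off from this form whether the surface is minimal in a
space form. The purpose of this note is to give a short proof of his results.
The five statements below are those of \cite{Wang}, numbered as in its arXiv
version. Our contribution is the proof.

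Put $G=SO^+(1,n+3)$ and $K=SO^+(1,3)\times SO(n)$. Split
$\R^{1,n+3}=\R^{1,3}\oplus\R^n$, and let $I_{1,3}=\diag(-1,1,1,1)$. The points of
$G/K$ are the oriented $4$-dimensional Lorentzian subspaces of $\R^{1,n+3}$. Let
$\F:M\to G/K$ be a harmonic map from a connected Riemann surface. A local lift
$F$ into $G$ satisfies $\F=F\cdot\R^{1,3}$, and we write
\[
F^{-1}F_z=\begin{pmatrix}A_1&B_1\\-B_1^tI_{1,3}&A_2\end{pmatrix},
\qquad B_1\in Mat(4\times n,\C).
\]
The map $\F$ is \emph{strongly conformal} if $B_1^tI_{1,3}B_1=0$, as is the case
for the conformal Gauss map of a Willmore surface. It \emph{contains} the
constant vector $a$ if $a\in\F(p)$ for all $p$. Lightlike, timelike and
spacelike vectors are understood to be real and non-zero.

Potentials live on the universal cover $\D$ of $M$, which is $S^2$, $\C$ or the
unit disk. Passing to $\D$ does not change which vectors $\F$ contains, so we
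take $M=\D$. We fix a base point $z_0$ and make the usual normalization
$\F(z_0)=eK=\R^{1,3}$. The normalized potential, recalled in Section 2.1, is
then
\begin{equation}\label{eq-eta}
\eta=\lambda^{-1}\eta_{-1}dz,\qquad
\eta_{-1}=\begin{pmatrix}0&\hat B_1\\-\hat B_1^tI_{1,3}&0\end{pmatrix},\qquad
\hat B_1=(\mathbf v_1,\ldots,\mathbf v_n).
\end{equation}
``Up to conjugation'' means after replacing $\eta$ by $T\eta T^{-1}$ for a
constant $T=\diag(T_1,T_2)\in O^+(1,3)\times O(n)$. This replaces $\hat B_1$ by
$T_1\hat B_1T_2^{-1}$ and corresponds to a M\"obius transformation.

\begin{theorem}\label{th-light}
If a strongly conformally harmonic map $\F:\D\to G/K$ contains a constant
lightlike vector, then up to conjugation
\begin{equation}\label{eq-light}
\hat B_1=\begin{pmatrix}
\hat f_{11}&\cdots&\hat f_{1n}\\
-\hat f_{11}&\cdots&-\hat f_{1n}\\
\hat f_{31}&\cdots&\hat f_{3n}\\
i\hat f_{31}&\cdots&i\hat f_{3n}
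\end{pmatrix}
\end{equation}
with meromorphic entries. Furthermore, $\F$ has finite uniton type, and its
uniton number is at most $2$.
\end{theorem}

In \cite{Wang} the conjugation in this theorem appears as a normalization inside
the proof. The meaning of the last assertion is spelled out in Section 3.1.

Constant vectors are of interest because of the following known fact. We quote
it only to interpret the results, and none of our proofs uses it.

\begin{lemma}[\cite{Helein,Xia-Shen}]
A Willmore surface in $S^{n+2}$ is M\"obius equivalent to a minimal surface in
$\R^{n+2}$, $S^{n+2}$ or $\mathbb H^{n+2}$ exactly when its conformal Gauss map
contains a constant vector which is, respectively, lightlike, timelike or
spacelike.
\end{lemma}

The main theorem covers all three causal types.

\begin{theorem}\label{th-main}
Let $\F:\D\to G/K$ be strongly conformally harmonic, with normalized potential
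\eqref{eq-eta}.
\begin{enumerate}
\item There is a constant lightlike vector in $\F$ if and only if, up to
conjugation,
\begin{equation}\label{eq-r}
\mathbf v_j=f_{j0}\,(f_{j1},\,-f_{j1},\,f_{j3},\,if_{j3})^t,
\qquad 1\le j\le n.
\end{equation}
\item There is a constant timelike vector in $\F$ if and only if, up to
conjugation,
\begin{equation}\label{eq-s}
\mathbf v_j=g_j\,\bigl(0,\,2g_0,\,1-g_0^2,\,i(1+g_0^2)\bigr)^t,
\qquad 1\le j\le n.
\end{equation}
\item There is a constant spacelike vector in $\F$ if and only if, up to
conjugation,
\begin{equation}\label{eq-h}
\mathbf v_j=h_j\,\bigl(2ih_0,\,0,\,1-h_0^2,\,i(1+h_0^2)\bigr)^t,
\qquad 1\le j\le n.
\end{equation}
\end{enumerate}
All functions in these formulas are meromorphic on $\D$.
\end{theorem}

The proof in \cite{Wang} obtains the ``only if'' parts from Wu's formula
\cite{Wu}, after solving a matrix differential equation explicitly in the
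lightlike case. Most of the effort, Sections 3 and 4 of that paper, goes into
the ``if'' part of (1). There the group is conjugated to make $\eta$ triangular,
$\eta$ is integrated, the Iwasawa decomposition is computed block by block, and
the constant vector is found from the Maurer--Cartan form of the resulting
frame. The results are restated in \cite{DoWa,Survey,WaWa}, and we are not aware
of a different proof.

We replace all of this by Lemma \ref{lemma-key}, which says that for every
harmonic map $\F$ and every $a\in\R^{1,3}$,
\begin{equation}\label{eq-key}
\F\text{ contains }a\quad\Longleftrightarrow\quad a^tI_{1,3}\hat B_1=0.
\end{equation}
Its proof uses only the Birkhoff decomposition by which $\eta$ is defined. It
needs neither Wu's formula nor any Iwasawa decomposition, and $n$ may have
either parity. Theorem \ref{th-main} then reduces to linear algebra.

The closest earlier argument is Wang's treatment of cases (2) and (3) in
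\cite[Section 2.2]{Wang}. He notes that the meromorphic frame fixes a coordinate
vector, and states that the Iwasawa decomposition passes this property on to the
extended frame. For Willmore surfaces, the condition on the right of
\eqref{eq-key} appears in \cite[Section 2.2]{WaWa} as a reformulation of the
theorem of \cite{Wang}. Here it is proved first and the theorem is deduced from
it.

In the lightlike case there is a further conclusion. A \emph{strong Willmore
map} is a smooth map which is a conformal Willmore immersion on a dense open
set, and whose conformal Gauss map extends smoothly to the whole surface.

\begin{theorem}\label{th-minimal}
A strongly conformally harmonic map $\F:\D\to G/K$ whose potential satisfies
\eqref{eq-light} up to conjugation contains a constant lightlike vector. If it
is also the conformal Gauss map of a strong Willmore map $y$, then $y$ is
M\"obius equivalent to a minimal surface in $\R^{n+2}$ and $\rank\hat B_1\le1$.
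\end{theorem}

\begin{corollary}\label{cor}
If $\hat B_1$ has the form \eqref{eq-light} and has rank $2$ at some point, then
no Willmore surface has $\F$ as its conformal Gauss map. Such strongly
conformally harmonic maps exist for every $n\ge2$.
\end{corollary}

Section 2 proves \eqref{eq-key} and Theorem \ref{th-main}. Section 3 deduces
Theorems \ref{th-light} and \ref{th-minimal} and the corollary.

\section{Potentials of harmonic maps containing a constant vector}

\subsection{Preliminaries}

We extend the Lorentzian product $\langle\,,\rangle$ bilinearly to
$\C^{n+4}=\C^4\oplus\C^n$, and let $G^\C$ be its special orthogonal group.
Conjugation by $D=\diag(-I_4,I_n)$ splits the Lie algebra of $G$ into the block
diagonal part $\mathfrak k$ and the block off-diagonal part $\mathfrak p$. For a
lift $F$ write
$\alpha=F^{-1}dF=\alpha_{\mathfrak p}'+\alpha_{\mathfrak k}+\alpha_{\mathfrak p}''$,
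where $\alpha_{\mathfrak p}'$ and $\alpha_{\mathfrak p}''$ have types $(1,0)$ and
$(0,1)$, and put
\[
\alpha_\lambda=\lambda^{-1}\alpha_{\mathfrak p}'+\alpha_{\mathfrak k}
+\lambda\alpha_{\mathfrak p}'',\qquad\lambda\in S^1.
\]
Loops are assumed to have absolutely convergent Fourier series. The only
external input for Theorem \ref{th-main} is the standard result that defines
$\eta$.

\begin{theorem}[{\cite{DPW}, \cite[Section 3.2]{DoWa}}]\label{th-dpw}
Let $\F:\D\to G/K$ be harmonic with $\F(z_0)=eK$. There is an open set
$U\ni z_0$, with discrete complement in $\D$, on which the following hold.
\begin{enumerate}
\item $\F$ has a lift $F$ and an extended frame $F_\lambda:U\to G$,
$\lambda\in S^1$, with
\[
F_\lambda^{-1}dF_\lambda=\alpha_\lambda,\qquad F_\lambda(z_0)=I,\qquad F_1=F.
\]
\item There is a smooth Birkhoff decomposition $F_\lambda=F_-F_+$ with
$F_\pm(z_0)=I$ and $F_\pm(z,-\lambda)=DF_\pm(z,\lambda)D$. As $G^\C$-valued
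functions of $\lambda$, the factor $F_+$ extends holomorphically to
$|\lambda|<1$, and $F_-$ extends holomorphically to $1<|\lambda|\le\infty$ with
value $I$ at $\infty$.
\item The normalized potential $\eta:=F_-^{-1}dF_-$ has the form \eqref{eq-eta}
and is meromorphic on $\D$.
\end{enumerate}
\end{theorem}

The set $U$ is connected and dense. By (2), $k:=F_+|_{\lambda=0}$ commutes with
$D$. Hence $k=\diag(k_1,k_2)$ with $k_1^tI_{1,3}k_1=I_{1,3}$ and $k_2^tk_2=I_n$.
The coefficient of $\lambda^{-1}$ in
$\eta=F_+\alpha_\lambda F_+^{-1}-dF_+\,F_+^{-1}$ gives
\begin{equation}\label{eq-B}
\hat B_1=k_1B_1k_2^{-1}.
\end{equation}
So $B_1$ and $\hat B_1$ have the same rank on $U$, and $\F$ is strongly conformal
if and only if $\hat B_1^tI_{1,3}\hat B_1=0$.

\subsection{The main lemma}

A constant vector contained in $\F$ lies in $\F(z_0)=\R^{1,3}$. The next lemma
therefore finds all such vectors.

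\begin{lemma}\label{lemma-key}
Let $\F:\D\to G/K$ be harmonic with $\F(z_0)=eK$, and let $a\in\R^{1,3}$. Then
$\F$ contains $a$ if and only if $a^tI_{1,3}\hat B_1=0$.
\end{lemma}

\begin{proof}
By \eqref{eq-eta}, the condition $a^tI_{1,3}\hat B_1=0$ says that $\eta a=0$.
Since $d(F_-a)=F_-\eta a$ and $F_-(z_0)=I$, this is equivalent to $F_-a=a$ on
$U$.

Suppose that $F_-a=a$. At each point of $U$ we then have
\[
F_\lambda^{-1}a=F_+^{-1}a .
\]
The right side has no negative powers of $\lambda$. The left side is real on
$S^1$, so its coefficients of $\lambda^m$ and $\lambda^{-m}$ are complex
conjugates. Hence both sides are independent of $\lambda$. Evaluating the left
side at $\lambda=1$ and the right side at $\lambda=0$ gives
$F^{-1}a=k^{-1}a\in\C^4$. As $F^{-1}a$ is real, $a\in F\cdot\R^{1,3}=\F$. This
holds on $U$, and by continuity on $\D$.

Conversely, suppose that $\F$ contains $a$. Then $u=F^{-1}a$ takes values in
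$\R^{1,3}$ and satisfies $du+\alpha u=0$. Separating the components in $\C^4$ and
$\C^n$, and then the types of the latter, we get
\[
du+\alpha_{\mathfrak k}u=0,\qquad
\alpha_{\mathfrak p}'u=0,\qquad\alpha_{\mathfrak p}''u=0 .
\]
Thus $d(F_\lambda u)=F_\lambda(du+\alpha_\lambda u)=0$, and evaluation at $z_0$
gives $F_\lambda u=a$. Equivalently,
\[
F_-^{-1}a=F_+u .
\]
The left side is $a$ plus negative powers of $\lambda$. The right side has no
negative powers, because $u$ does not depend on $\lambda$. Hence $F_-^{-1}a=a$.
\end{proof}

\begin{remark}
Both comparisons are the familiar ones behind the uniqueness of loop group
factorizations \cite{PS}, applied to a vector instead of a matrix. In this way
nothing has to be factored inside the stabilizer of $a$, which is not reductive
when $a$ is lightlike. The vector $u$ is parallel for all the connections
$d+\alpha_\lambda$. It is thus a conserved quantity of degree zero, in the sense
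used for isothermic surfaces in \cite{BuSa} and for constrained Willmore
surfaces in \cite{QuSa}.
\end{remark}

\subsection{Proof of Theorem \ref{th-main}}

Every lightlike, timelike or spacelike vector of $\R^{1,3}$ is carried by an
element of $O^+(1,3)$ to a multiple of
\[
a_1=(1,-1,0,0)^t,\qquad a_2=(1,0,0,0)^t,\qquad a_3=(0,1,0,0)^t,
\]
respectively. By Lemma \ref{lemma-key}, $\F$ contains a vector of the same type
as $a_\nu$ if and only if, up to conjugation, all $\mathbf v_j$ are orthogonal to
$a_\nu$. The vectors \eqref{eq-r}, \eqref{eq-s}, \eqref{eq-h} are orthogonal to
$a_1$, $a_2$, $a_3$, respectively. This proves the three ``if'' parts.

For the ``only if'' parts, assume that all $\mathbf v_j$ are orthogonal to
$a_\nu$. We compute in the field of meromorphic functions on $\D$. Write
\[
\mathbf v_j=\bigl(p_j,\ q_j,\ r_j+s_j,\ i(r_j-s_j)\bigr)^t .
\]
The equation $\hat B_1^tI_{1,3}\hat B_1=0$ reads
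\begin{equation}\label{eq-iso}
-p_jp_l+q_jq_l+2(r_js_l+r_ls_j)=0,\qquad 1\le j,l\le n.
\end{equation}
The reflection $\diag(1,1,1,-1)\in O^+(1,3)$ fixes $a_\nu$ and exchanges $r_j$
with $s_j$. So we may assume that either all $r_j$ and $s_j$ vanish, or
$r_m\ne0$ for some $m$.

\emph{Case (1).} Here $q_j=-p_j$, so \eqref{eq-iso} becomes $r_js_l+r_ls_j=0$. If
$r_m\neq0$, then $j=l=m$ gives $s_m=0$, and $l=m$ gives $s_j=0$ for all $j$. In
either alternative $\mathbf v_j=(p_j,-p_j,r_j,ir_j)^t$, which is \eqref{eq-r}
with $f_{j0}=1$.

\emph{Cases (2) and (3).} Write $(p_j,q_j)=(0,2t_j)$ in case (2) and
$(p_j,q_j)=(2it_j,0)$ in case (3). In both cases \eqref{eq-iso} becomes
\[
2t_jt_l+r_js_l+r_ls_j=0 .
\]
If all $r_j$ and $s_j$ vanish, then $\hat B_1=0$, which has the required form.
Otherwise put $g=t_m/r_m$. The index pairs $(m,m)$, $(j,m)$ and $(j,j)$ give in
turn
\[
s_m=-g^2r_m,\qquad s_j=g^2r_j-2gt_j,\qquad (t_j-gr_j)^2=0 .
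\]
Hence $t_j=gr_j$ and $s_j=-g^2r_j$. This is \eqref{eq-s} with $g_0=g$, $g_j=r_j$,
or \eqref{eq-h} with $h_0=g$, $h_j=r_j$. \qed

\section{The lightlike case and minimal surfaces in $\R^{n+2}$}

\subsection{Proof of Theorem \ref{th-light}}

The form \eqref{eq-light} is Theorem \ref{th-main}(1). Finite uniton type means
that $F_\lambda$ is a Laurent polynomial in $\lambda$ \cite[Section 3.1]{DoWa2}.
The bound $2$ can be read as a bound on the degree of this polynomial, or on the
height of the grading in the Burstall--Guest form of $F_-$
\cite{BuGu,Wang-II}. We prove both, as follows.
\begin{enumerate}
\item[(a)] $F_-=\gamma^{-1}H\gamma$, where $H$ is independent of $\lambda$ and
$\gamma:S^1\to G^\C$ is a homomorphism with $\gamma(-1)=D$ whose adjoint action
has weights between $-2$ and $2$.
\item[(b)] $F_\lambda$ involves only the powers $\lambda^{-2},\ldots,\lambda^2$.
\end{enumerate}
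The use of $\gamma$ is due to Burstall and Guest, and the reality argument for
(b) is also in \cite{Wang,DoWa2}.

Both assertions are invariant under conjugation, so assume \eqref{eq-light}. The
planes
\begin{align*}
W&=\Span_\C\{(1,-1,0,0)^t,\ (0,0,1,i)^t\},\\
W'&=\Span_\C\{(1,1,0,0)^t,\ (0,0,1,-i)^t\}
\end{align*}
are totally isotropic and complementary in $\C^4$. Let $\gamma(\lambda)\in G^\C$
act by $\lambda$, $1$, $\lambda^{-1}$ on $W$, $\C^n$, $W'$. Then $\gamma(-1)=D$
and the adjoint weights lie between $-2$ and $2$. The columns of $\hat B_1$ lie
in $W$, so $\eta_{-1}$ maps
\[
W'\longrightarrow\C^n\longrightarrow W\longrightarrow0 .
\]
Therefore $\gamma^{-1}\eta_{-1}\gamma=\lambda^{-1}\eta_{-1}$. Put
$H=F_-|_{\lambda=1}$. Then $\gamma^{-1}H\gamma$ has Maurer--Cartan form $\eta$
and equals $I$ at $z_0$, so it equals $F_-$. This is (a).

By (a), $F_\lambda=\gamma^{-1}H\gamma F_+$ has no powers below $\lambda^{-2}$.
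Being real on $S^1$, it has none above $\lambda^2$. This is (b) on $U$, and by
continuity wherever $F_\lambda$ is defined. \qed

\subsection{Proof of Theorem \ref{th-minimal}}

By Theorem \ref{th-main}(1), $\F$ contains a lightlike vector $a$. Suppose that
$\F$ is the conformal Gauss map of $y$. We use the classical light cone
description of stereographic projection.

Regard $S^{n+2}$ as the projective light cone, and work on the dense open subset
of $U$ where $y$ is a conformal immersion and $y\ne[a]$. There $y$ has a
lightlike lift $Y$ with $\langle Y,a\rangle=-1$, and by definition
\[
\F\otimes\C=\Span_\C\{Y,Y_z,Y_{\bar z},Y_{z\bar z}\}.
\]
Fix a lightlike vector $b$ with $\langle a,b\rangle=-1$. Then
\[
Y=b+x+\tfrac12\langle x,x\rangle a,\qquad x\in\{a,b\}^\perp\cong\R^{n+2},
\]
and $x$ is a stereographic projection of $y$ from $[a]$. It is a conformal
immersion, since $\langle dx,dx\rangle=\langle dY,dY\rangle$.

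The vectors $a$ and $Y$ span a Lorentzian plane in $\F$, orthogonal to the
spacelike plane spanned by $\operatorname{Re}Y_z$ and $\operatorname{Im}Y_z$.
Hence $a,Y,Y_z,Y_{\bar z}$ is a basis of $\F\otimes\C$. Differentiating
$\langle Y,a\rangle=-1$ and
$\langle Y_z,Y_z\rangle=\langle Y_{\bar z},Y_{\bar z}\rangle=0$ shows that
$Y_{z\bar z}$ is orthogonal to $a$, $Y_z$ and $Y_{\bar z}$. Since it lies in
$\F$, it is a multiple of $a$. Thus $x_{z\bar z}=0$, and $x$ is minimal.

For a section $Fw$ of $\F\otimes\C$, with $w$ taking values in $\C^4$, the
$\C^n$-component of $F^{-1}(Fw)_z$ is $-B_1^tI_{1,3}w$. The three independent
sections $a,Y,Y_{\bar z}$ have their $z$-derivatives in $\F\otimes\C$. So the
kernel of $B_1^tI_{1,3}$ has dimension at least $3$, that is, $\rank B_1\le1$. By
\eqref{eq-B}, the $2\times2$ minors of $\hat B_1$ vanish on a non-empty open set.
They are meromorphic, so they vanish identically. \qed

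\subsection{Proof of Corollary \ref{cor}}

The first assertion follows from Theorem \ref{th-minimal}. For the second, take
\[
\mathbf v_1=(1,-1,0,0)^t,\qquad \mathbf v_2=(0,0,1,i)^t,\qquad
\mathbf v_j=0\quad(j>2).
\]
By the converse to Theorem \ref{th-dpw} \cite[Section 3.2]{DoWa}, every
holomorphic form \eqref{eq-eta} is the normalized potential of a harmonic map on
a small disk about $z_0$. In this example $\hat B_1^tI_{1,3}\hat B_1=0$, so that
map is strongly conformal by \eqref{eq-B}. \qed

\end{document}
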